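\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cs}{\mathit{cs}}
\newcommand{\sdim}{\mathit{sdim}}
\newcommand{\BCS}{\mathsf{BCS}}
\newcommand{\FIX}{\textsf{BCS-L-FIX}}
\newcommand{\SGI}{\mathsf{SGI}}
\newcommand{\ETH}{\mathsf{ETH}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\en}{en}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\spn}{span}

\title{On Beating Treewidth in Bounded Context Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounded context switching ($\BCS$) looks for bugs in a shared memory program among
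the computations with few thread changes. Once the scheduling graph is fixed, this
is a constraint problem on that graph, and dynamic programming solves it with an
exponent linear in the width of the graph. Marx asked whether one can beat this
exponent, and proved under the exponential time hypothesis that at most a
logarithmic factor can be saved. The hypothesis has since been refuted, and the
refutation saves a factor $\sqrt{\log k}$ on bounded-degree graphs with $k$
vertices.

We show that $\sqrt{\log k}$ is not the limit. We construct $4$-regular expanders
with $\Theta(k)$ vertices, hence of treewidth $\Theta(k)$, on which every constraint
problem with domain size $N$ can be decided in randomized time
$N^{O(k/\log^{3/4}k)}$. For the corresponding scheduling graphs, which have
scheduling dimension $\Theta(\cs)$, we solve $\BCS$ with $m$ memory states in time
$O^*((m\cdot\cs)^{O(\cs/\log^{3/4}\cs)})$. Subgraph isomorphism for these patterns
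has the same exponent.

The algorithm deforms Reed--Solomon codes on an affine plane. Interpolation then
replaces the instance by few instances of much smaller total width, which still
have polynomially many constraints. The known saving can therefore be applied on
top of ours.
\end{abstract}

\section{Introduction}

Bug finders for shared memory programs rarely explore all interleavings. Bounded
context switching~\cite{QR05} keeps only the computations in which control passes
between threads at most $\cs$ times. Chini, Kolberg, Krebs, Meyer and
Saivasan~\cite{CKKMS} studied how the cost of this analysis depends on $\cs$ and on
the number $m$ of memory states. Their general algorithm has an exponent linear in
$\cs$. For a fixed scheduling graph, the problem $\FIX$, they obtain
$O^*((2m)^{4\sdim})$. Here $\sdim$ is the scheduling dimension, a relative of
carving width. Under the exponential time hypothesis ($\ETH$)~\cite{IP01} they rule
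out an exponent $o(\cs/\log\cs)$ for $\BCS$, by a reduction from subgraph
isomorphism ($\SGI$).

As they point out, the gap between these bounds belongs to a larger question,
raised by Marx~\cite{Marx10}: can one beat treewidth? Marx proved that, under
$\ETH$, no class of graphs of unbounded treewidth $w$ allows constraint problems to
be solved with exponent $o(w/\log w)$. The logarithm was expected to be an artifact
of the proof.

This expectation was wrong. In October 2026, OpenAI~\cite{OpenAI26} and
Anthropic~\cite{Anthropic26} refuted $\ETH$. In the form given by
Gaspers~\cite{Gaspers26}, their method solves constraint problems on every
bounded-degree graph with $k$ vertices with exponent $O(k/\sqrt{\log k})$. On
expanders, it thus beats treewidth by a factor $\sqrt{\log k}$. The question is now
by how much treewidth can be beaten. We know of no family of graphs for which a
larger saving has been shown.

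Our contribution is such a family. We construct $4$-regular expanders $H_k$ on which
the saving is $\log^{3/4}k$, for all constraints and all domain sizes
(Theorem~\ref{thm:main}). The result carries over to $\FIX$
(Theorem~\ref{thm:bcs}) and to $\SGI$ (Corollary~\ref{cor:sgi}). The table compares
the exponents on these graphs.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
Problem & Dynamic programming & Via \cite{OpenAI26,Anthropic26,Gaspers26} & This paper\\
\hline\hline
Constraints on $H_k$ & $\Theta(k)$ & $O(k/\log^{1/2}k)$ & $O(k/\log^{3/4}k)$\\
\hline
$\SGI$, pattern $H_k$ & $\Theta(k)$ & $O(k/\log^{1/2}k)$ & $O(k/\log^{3/4}k)$\\
\hline
$\FIX$, schedule $G_k$ & $\Theta(\sdim)$ & $O(\sdim/\log^{1/2}\sdim)$ & $O(\sdim/\log^{3/4}\sdim)$\\
\hline
\end{tabular}
\end{center}

The proof has two parts. The first is an algorithm for graphs that can be
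\emph{split} in $q-1$ different ways, where $q$ is a power of two. A splitting
partitions the vertices into small parts. It may cut a constant fraction of the
edges, but these edges have to be arranged like a matching in the affine plane
$\F_q^2$. We make the value of the instance a polynomial in a new variable $z$. The
answer is its value at $z=0$. Near each nonzero element of $\F_q$, the Taylor
coefficients are sums of instances whose constraints are the parts of one
partition, and whose total width has dropped by a factor $\sqrt q$. These instances
are handed to the known algorithm.

The second part is an expander with such a splitting. Its vertices carry a matrix
with $\Theta(q)$ rows and columns. The edges mix neighboring rows, and fresh data
enters only through the first row. If the exchange of rows is stopped at one
position, the span of the remaining rows is frozen, and the graph falls into
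polynomially many parts. If all positions exchange at once, the graph expands. We
have $\log k=\Theta(q^2)$, so the two savings multiply to
$\sqrt q\cdot\sqrt{\log k}=\Theta(\log^{3/4}k)$.

The result has limits. It concerns an explicit family of graphs, and it does not
improve the bounds for unrestricted $\BCS$ or for $3$-SAT. It does not reach the
exponent $k/\log k$ of Marx's theorem. The decision algorithm is randomized. Our
deterministic algorithm counts solutions only modulo two.

The closest earlier work is the refutation of $\ETH$. From it we take the idea of
writing an instance as a sum of pieces, each of which is cheap for a different
cut. Anthropic does this for two crossing edges, and OpenAI deforms a simultaneous
flip of many bits by a matrix polynomial; see~\cite[Section~3]{Gaspers26}. A
precursor is the sum-of-squares identity of Hrube\v{s}~\cite{Hrubes24}. What we add
is the deformation on the affine plane, and the use of the decomposition as a first
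stage that keeps polynomially many constraints. Our graphs are modeled on flag
complexes, and on the high-dimensional expanders that Kaufman and
Oppenheim~\cite{KO18} build from elementary matrices. Their degree is reduced as in
the replacement product~\cite{RVW02}. Deciding existence by random weights in
characteristic two is a standard device~\cite{Koutis08,Williams09}. Simpler proofs
of Marx's reduction were given in~\cite{KMPS24,CDNW25}, and replacements for $\ETH$
are discussed in~\cite{LV26}.

\section{Preliminaries}\label{sec:prelim}

We recall the model of~\cite{CKKMS} and the algorithm that we use as a subroutine.
Logarithms are binary, and $O^*$ hides factors polynomial in the input size.

\paragraph{Bounded Context Switching.}
A program $S$ consists of a memory automaton $M$ and threads $A_1,\dots,A_t$. All
are nondeterministic finite automata over an alphabet $\Sigma$, and the letters of a
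thread are tagged with its name. The memory has state set $Q$ with $|Q|=m$, initial
state $g_0$ and final state $g_f$. We write $L(M(g,g'))$ for the words that can take
the memory from $g$ to $g'$. A tagged word is in $L(S)$ if $M$ accepts it, ignoring
tags, and its projection to each thread is empty or accepted by that thread.

A \emph{context} of a word $u$ is a maximal nonempty infix belonging to one thread.
The \emph{scheduling graph} $G(u)$ has the participating threads as nodes. It has
one arc from $i$ to $j$ for every context of $i$ that is directly followed by a
context of $j$. The number of arcs is the number $\cs$ of context switches. A
\emph{contraction process} repeatedly merges two nodes, dropping the arcs between
them, until one node is left. The \emph{scheduling dimension} $\sdim$ is the least
number that bounds all indegrees and outdegrees during some contraction process.

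\medskip\noindent
\fbox{\begin{minipage}{0.975\textwidth}
\emph{Bounded Context Switching with a Fixed Scheduling Graph} ($\FIX$)\\
\textbf{Input:} A program $S$ and a scheduling graph $G$.\\
\textbf{Question:} Is there a word $u\in L(S)$ with $G(u)=G$?
\end{minipage}}

\medskip\noindent
In~\cite{CKKMS} the input also contains a contraction process. We will not need it.

\paragraph{Networks.}
Let $H=(V,E)$ be a multigraph without loops, and let $E(v)$ be the set of edges at
$v$. A \emph{network} on $H$ with domain size $N\ge2$ has a table
$f_v:[1..N]^{E(v)}\to\K$ for every vertex, where $\K$ is a field. Its \emph{value}
is
\[
  Z=\sum_{y\in[1..N]^E}\ \prod_{v\in V}f_v(y|_{E(v)}).
\]
In a \emph{constraint network} all table entries are $0$ or $1$. A \emph{solution}
is an assignment $y$ for which every table returns $1$. A binary constraint problem
with variables on the vertices of $H$ and domain size $n$ is a constraint network
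with $N=n^2$. Each edge holds the values of its two ends, and each vertex checks
that its edges are allowed and agree on its value.

\paragraph{The Known Saving.}
A \emph{Ring CSP} has variables with finite domains, and constraints that map the
assignments to their scope into a commutative ring. Its \emph{partition function}
is the sum, over all assignments, of the product of the constraints. The
\emph{width} of a constraint is the sum of the logarithms of the domain sizes in its
scope.

\begin{theorem}[{\cite[Theorem~27]{Gaspers26}, building on~\cite{OpenAI26,Anthropic26}}]
\label{thm:ring}
Suppose the constraint widths of a Ring CSP are at most $B$ and sum to $L$. Then its
partition function can be computed deterministically with
$2^{O(L/\sqrt{\log(2+L/B)})}$ operations, plus a number linear in the size of the
tables.
\end{theorem}

The exponent is increasing in $L$ and in $B$, so we may substitute upper bounds for
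both. On a graph of bounded degree with $k$ vertices, the theorem gives
$N^{O(k/\sqrt{\log k})}$.

\section{Splitting a Network}\label{sec:split}

We describe a property of graphs that allows for a second saving. Let $q\ge4$ be a
power of two, and let $\Tr:\F_q\to\F_2$ be the trace. We only use that it is additive
and not identically zero. Fix $\beta\in\F_q$ with $\Tr\beta=1$.

A \emph{block} in $H$ consists of $q^2$ distinct vertices, indexed by the points
$(a,b)\in\F_q^2$, and $q^2/2$ edges that match each $(a,b)$ with $(a,b+\beta)$. For
nonzero $\gamma\in\F_q$, the value $\Tr(a/\gamma+b)$ divides the block into two
\emph{$\gamma$-sides} of $q^2/2$ vertices each. Every edge of the block joins the two
sides, whatever $\gamma$ is.

A \emph{$(q,s)$-splitting} of $H$ is a nonempty set of vertex-disjoint blocks,
together with a partition $\Pi_\gamma$ of $V$ for each nonzero $\gamma\in\F_q$. We
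require the following for every $\gamma$.
\begin{itemize}
\item[(S1)] Every part of $\Pi_\gamma$ has at most $s$ vertices.
\item[(S2)] Every edge that belongs to no block has both ends in the same part.
\item[(S3)] Every $\gamma$-side of a block is contained in a single part.
\end{itemize}

\paragraph{Upper Bound.}
Although each partition may cut all edges of the blocks, the partitions together
make the network cheaper.

\begin{theorem}\label{thm:split}
Let $H$ have $k$ vertices and maximum degree at most $4$, and let a
$(q,s)$-splitting be given. Let $\K\supseteq\F_q$ be a field of size $\poly(k)$. The
value of a network on $H$ over $\K$ can be computed deterministically in time
$N^{O(D)}\poly(k)$, where
\[
  D=\frac{k}{\sqrt{q\,\log\bigl(2+k/(s\sqrt q)\bigr)}}+\frac{k\log q}{q^2}+s .
\]
\end{theorem}

The first term of $D$ is the important one. It contains the factor $\sqrt q$ from
the splitting and the factor from Theorem~\ref{thm:ring}. We explain the argument
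here and give the proofs in Appendix~\ref{app:split}.

\paragraph{Deforming a Block.}
Suppose that each edge of a block carries one bit. We give each end its own bit and
require the two bits to differ. To write this condition as a polynomial, we use the
commutative algebra
\[
  \Lambda=\F_q[\,e_p\mid p\in\F_q^2\,]\big/(\,e_p^2\mid p\in\F_q^2\,).
\]
For $\alpha\in\Lambda$ and $y\in\{0,1\}^{\F_q^2}$, let $\alpha[y]$ be the coefficient
of the monomial $\prod_{p:\,y_p=1}e_p$. The condition on the block is the coefficient
function of
\[
  \omega_0=\prod_{a\in\F_q}\ \prod_{b:\,\Tr b=0}\bigl(e_{a,b}+e_{a,b+\beta}\bigr).
\]
Call an element of $\Lambda$ a \emph{$\gamma$-product} if it equals $\alpha\alpha'$,
where $\alpha$ uses only variables of the first $\gamma$-side and $\alpha'$ only
variables of the second. Writing $\omega_0$ as a sum of $\gamma$-products takes
$2^{q^2/2}$ terms. The key lemma places $\omega_0$ on a curve that is much simpler
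near every nonzero $\gamma$.

\begin{lemma}\label{lem:block}
There is a polynomial $\omega\in\Lambda[z]$ of degree at most $(q-1)q^2/2$ with
$\omega(0)=\omega_0$ and the following property. For all nonzero $\gamma\in\F_q$ and
all $\mu\ge0$, the coefficient of $\varepsilon^\mu$ in $\omega(\gamma+\varepsilon)$ is
a sum of at most
\[
  R(\mu)=\min\bigl\{2^{q^2},\ \exp\bigl(q^{3/2}+2\mu/\sqrt q\bigr)\bigr\}
\]
$\gamma$-products. All these sums can be computed in time $2^{O(q^2)}$.
\end{lemma}

The idea is as follows. Up to a change of basis that respects all sides, $\omega_0$
describes a Reed--Solomon code of rate $1/2$ on each line $a=\text{const}$. We tilt
these lines to $a+zb=\text{const}$. At $z=\gamma$, each line lies within one
$\gamma$-side, so $\omega(\gamma)$ is a single $\gamma$-product. Each further power of
$\varepsilon$ raises the degree of one basis polynomial by one. As the low degrees
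are all taken, only the polynomials near degree $q/2$ can move, and few
configurations are reachable.

\paragraph{Interpolation.}
We replace $\omega_0$ by $\omega(z)$ in all blocks, with the same variable $z$. The
value of the network becomes a polynomial $Z(z)$, and we want $Z(0)$. Since there
are $q-1$ points to interpolate from, it suffices to know Taylor coefficients of
order $q^2/2$ per block, on average. At this order, $\log R(\mu)=O(q^{3/2})$. Hence
the $q^2/2$ bits of a block turn into one variable of $O(q^{3/2})$ bits, which is
shared by at most two parts of $\Pi_\gamma$. We contract each part to one constraint
by brute force and apply Theorem~\ref{thm:ring}.

\section{Fixing the Scheduling Graph}\label{sec:graphs}

We now construct expanders that have a good splitting. This yields our main result.
The proofs for this section are completed in Appendix~\ref{app:graphs}.

\begin{theorem}\label{thm:main}
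For every sufficiently large $k$ one can construct, in time $\poly(k)$, a
$4$-regular multigraph $H_k$ with between $k$ and $2k$ vertices such that the
following holds.
\begin{itemize}
\item[(i)] Every set $U$ of at most half of the vertices is left by at least
$|U|/1200$ edges. In particular, $H_k$ has treewidth $\Theta(k)$.
\item[(ii)] For constraint networks on $H_k$ with domain size $N$, the existence of
a solution can be decided in time $N^{O(k/\log^{3/4}k)}$ by a randomized algorithm
with one-sided error. The solutions can be counted modulo two deterministically in
the same time.
\end{itemize}
\end{theorem}

\paragraph{The Graphs.}
Let $q$ be the largest power of two with $k_q:=2^{5q(4q+1)}q^2\le k$, and let
$r=\lceil k/k_q\rceil$. Then $\log k=\Theta(q^2)$. Let $X$ be the set of binary
matrices $x$ with rows $x_0,\dots,x_{4q}\in\F_2^{5q}$. We group the rows into
\emph{cells}. Cell $0$ is the row $x_0$, and cell $j\in[1..2q]$ is the pair
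$(x_{2j-1},x_{2j})$.

Two kinds of operations act on $X$. The group $K$ consists of the maps that add an
arbitrary vector to $x_0$ and apply an arbitrary element of $\GL_2(\F_2)$ to each
cell $j\ge1$. For $j\in[1..2q]$, the \emph{swap} $\sigma_j$ exchanges the rows
$x_{2j-2}$ and $x_{2j-1}$, that is, the last row of cell $j-1$ and the first row of
cell $j$. The swaps commute. Let $\sigma$ be the product of all of them.

The vertex set of $H_k$ is $V=X\times\F_q^2\times[1..r]$, so $k\le|V|<2k$. A
\emph{cloud} is a set $O\times\F_q^2\times[1..r]$, where $O$ is an orbit of $K$. On
each cloud we place a $3$-regular graph with second eigenvalue at most $2.9$. By a
theorem of Alon~\cite{Alon21}, such graphs exist for every sufficiently large even
number of vertices and can be built in polynomial time. Finally, we add the perfect
matching
\[
  (x,(a,b),i)\ \sim\ (\sigma x,(a,b+\beta),i).
\]

\paragraph{Expansion.}
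Mixing within the cells and then swapping at all positions is a rapidly mixing
process.

\begin{lemma}\label{lem:gap}
If $F:X\to\mathbb{R}$ is invariant under $K$ and has mean zero, then
$\langle F,F\circ\sigma\rangle\le\frac{2\sqrt2}{3}\|F\|^2$.
\end{lemma}

The proof follows the first nonzero cell of a Fourier character. In each round it
moves towards cell $0$ with probability at least $2/3$, and there the character is
annihilated. Together with the expansion of the clouds, this gives
Theorem~\ref{thm:main}(i).

\paragraph{The Splitting.}
If the swap $\sigma_j$ is left out, no operation changes the subspace
\[
  W_j(x)=\spn(x_{2j-1},\dots,x_{4q}).
\]
We associate the nonzero elements $\gamma\in\F_q$ with the positions
$j\in[1..q-1]$, and partition the vertices according to $W_j(x)$. The matching edges
can be grouped into blocks so that the $\gamma$-side of a vertex tells whether
$\sigma_j$ has been applied.

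\begin{lemma}\label{lem:splitting}
$H_k$ has a $(q,s)$-splitting with $s=2^{-2q^2}|V|$, which can be computed in time
$\poly(k)$.
\end{lemma}

With these parameters, Theorem~\ref{thm:split} gives
$D=O(k/q^{3/2})=O(k/\log^{3/4}k)$. Random weights reduce the existence of a solution
to the computation of a value, and Theorem~\ref{thm:main}(ii) follows.

\paragraph{Bounded Context Switching.}
Let $G_k$ be obtained from $H_k$ by replacing each edge with two opposite arcs. This
is a scheduling graph with $\cs=4|V|$ context switches, in which every thread is
scheduled four times, except for the initial one, which is scheduled five times.

\begin{theorem}\label{thm:bcs}
The graph $G_k$ has scheduling dimension $\Theta(\cs)$. On $G_k$, the problem $\FIX$
can be solved by a randomized algorithm with one-sided error in time
\[
  O^*\bigl((m\cdot\cs)^{O(\cs/\log^{3/4}\cs)}\bigr).
\]
\end{theorem}

In particular, the running time is $O^*(m^{O(\sdim/\log^{3/4}\sdim)})$ whenever
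$m\ge\cs$. For the proof we label each arc with a memory state and a time stamp. A
thread checks that its contexts connect the memory states on its arcs, in the order
given by the stamps. This is the test for interface sequences of~\cite{CKKMS}. It is
the only access to the threads that we need, so the theorem also holds for pushdown
threads.

\paragraph{Subgraph Isomorphism.}
The same saving applies to the problem from which the lower bound
of~\cite{CKKMS} was derived. As a pattern, $H_k$ is taken without repeated edges.

\begin{corollary}\label{cor:sgi}
Whether a graph with $n$ vertices has a subgraph isomorphic to $H_k$ can be decided
in randomized time $2^{O(k\log k)}\,n^{O(k/\log^{3/4}k)}$.
\end{corollary}

\section{Discussion}

After the refutation of $\ETH$, it is tempting to restate Marx's theorem with
$\sqrt{\log w}$ in place of $\log w$, under some new hypothesis. Our graphs show that
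this statement is false for randomized algorithms.

We did not obtain a better bound for arbitrary schedules. An arbitrary instance can
be embedded into $H_k$, but the known embeddings~\cite{Marx10,KMPS24,CDNW25} lose a
factor $\log k$, which is more than we save. Along this route, improving the general
bound would take a saving of $\omega(\log^{3/2}k)$ on some family of expanders.

Theorem~\ref{thm:split} turns further progress into a combinatorial problem. How
small can a $4$-regular expander be if it has a $(q,s)$-splitting with
$s\le k^{1-\Omega(1)}$? We achieve $\log k=O(q^2)$. A construction with
$\log k=O(q)$ would give the exponent $O(k/\log k)$, and any smaller one would
contradict the conclusion of Marx's theorem for randomized algorithms. We also leave
open whether the exponent $O(k/\log^{3/4}k)$ can be reached deterministically.

\appendix

\section{Proofs for Section~\ref{sec:split}}\label{app:split}

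\subsection{Deforming a Block}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
In characteristic two, every linear form in $\Lambda$ has square zero. A product of
linear forms is therefore multilinear and alternating in its factors. In particular,
if we transform a list of linear forms by a square matrix, their product is
multiplied by the determinant. Throughout, $0^0=1$.

\emph{A change of basis.}
Let $B_0$ and $B_1$ be the elements of $\F_q$ of trace $0$ and $1$. Both sets have
$q/2$ elements, and $B_1=B_0+\beta$. For $i\in\{0,1\}$, the Vandermonde matrix
$T_i=(b^j)_{0\le j<q/2,\ b\in B_i}$ is invertible. We define linear forms $E_{a,b}$.
For $b\in B_0$, let $E_{a,b}=e_{a,b}$. For each $a$, let $(E_{a,b})_{b\in B_1}$ be the
unique solution of
\[
  \sum_{b\in B_1}b^jE_{a,b}=\sum_{b\in B_0}b^je_{a,b+\beta}\qquad(0\le j<q/2).
\]
Then we have
\begin{equation}\label{eq:row}
  \sum_{b\in\F_q}b^jE_{a,b}=\sum_{b\in B_0}b^j\,(e_{a,b}+e_{a,b+\beta})
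  \qquad(0\le j<q/2).
\end{equation}
Each $E_{a,b}$ is a combination of variables $e_{a,b'}$ with $\Tr b'=\Tr b$. Hence, for
every $\gamma$, it uses only variables from the $\gamma$-side of $(a,b)$.

\emph{The curve.}
For $u\in\F_q$, let $\delta_u(Y)=1+(Y+u)^{q-1}$. On $\F_q$, this polynomial is the
indicator function of $u$. For $u\in\F_q$ and $0\le j<q/2$, set
\[
  \ell_{u,j}(z)=\sum_{(a,b)\in\F_q^2}\delta_u(a+zb)\,b^j\,E_{a,b},
  \qquad\text{and let}\qquad
  \omega(z)=(\det T_0)^{-q}\prod_{u,j}\ell_{u,j}(z).
\]
There are $q^2/2$ factors, each of degree at most $q-1$ in $z$. This gives the degree
bound. The form $\ell_{u,j}(0)$ is the left-hand side of~\eqref{eq:row} with $a=u$.
Thus $\prod_j\ell_{u,j}(0)=\det T_0\cdot\prod_{b\in B_0}(e_{u,b}+e_{u,b+\beta})$, and
$\omega(0)=\omega_0$.

\emph{Expansion at $\gamma$.}
Fix $\gamma\ne0$. For $x\in\F_q$ and $j\ge0$, define
\[
  h_{x,j}=\sum_{b\in\F_q}b^j\,E_{x+\gamma b,\,b}.
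\]
The point $(x+\gamma b,b)$ has side $\Tr(x/\gamma+b+b)=\Tr(x/\gamma)$, which does not
depend on $b$. So $h_{x,j}$ uses the variables of a single $\gamma$-side, and every
product of forms $h_{x,j}$ is a $\gamma$-product. Since $b^q=b$, we have
$h_{x,j}=h_{x,j-(q-1)}$ for $j\ge q$.

Substitute $x=a+\gamma b$. Then $a+(\gamma+\varepsilon)b=x+\varepsilon b$, and
$\delta_u(x+\varepsilon b)=\sum_{i<q}c_{u,x,i}\,\varepsilon^ib^i$ for constants
$c_{u,x,i}\in\F_q$ that do not depend on $b$. Therefore
\begin{equation}\label{eq:taylor}
  \ell_{u,j}(\gamma+\varepsilon)
  =\sum_{i<q}\varepsilon^i\sum_{x\in\F_q}c_{u,x,i}\,h_{x,j+i}.
\end{equation}
Multiply these expressions, and reduce all indices $j+i$ to the range $[0..q-1]$,
which never increases them. Products with a repeated factor vanish. Let
$J_0=\F_q\times[0..q/2-1]$. We find that the coefficient of $\varepsilon^\mu$ in
$\omega(\gamma+\varepsilon)$ is a linear combination of the products
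$\prod_{(x,j)\in J}h_{x,j}$, where $J\subseteq\F_q\times[0..q-1]$ satisfies
\begin{equation}\label{eq:sets}
  |J|=|J_0|\qquad\text{and}\qquad
  \sum_{(x,j)\in J}j\ \le\ \sum_{(x,j)\in J_0}j+\mu .
\end{equation}

\emph{Counting.}
There are at most $2^{q^2}$ sets $J$. For the other bound, we use the usual estimate
for the low-energy states of a Fermi gas. Let $\nu=(q-1)/2$ and
\[
  \en(J)=\sum_{(x,j)\in J\triangle J_0}|j-\nu| .
\]
Elements of $J\setminus J_0$ have $j>\nu$, and elements of $J_0\setminus J$ have
$j<\nu$. Hence $\en(J)=\sum_J(j-\nu)-\sum_{J_0}(j-\nu)$, and~\eqref{eq:sets} implies
$\en(J)\le\mu$. For $\theta>0$, the number of sets with $\en(J)\le\mu$ is at most
\[
  e^{\theta\mu}\sum_Je^{-\theta\en(J)}
  =e^{\theta\mu}\prod_{(x,j)}\bigl(1+e^{-\theta|j-\nu|}\bigr)
  \le\exp\Bigl(\theta\mu+2q\sum_{i\ge0}e^{-\theta(i+1/2)}\Bigr)
  \le\exp\Bigl(\theta\mu+\frac{2q}{\theta}\Bigr).
\]
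The last step uses that the series equals $1/(2\sinh(\theta/2))\le1/\theta$. Taking
$\theta=2/\sqrt q$ gives the bound $R(\mu)$.

To compute the sums, multiply out~\eqref{eq:taylor} one factor at a time, treating
the $q^2$ forms $h_{x,j}$ as variables with square zero. Then expand the two halves
of each product in the variables $e_p$. This takes time $2^{O(q^2)}$.
\end{proof}

\subsection{Correctness and Complexity of the Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $\lambda=\lceil\log N\rceil$. We embed the domain into $\{0,1\}^\lambda$ and
extend the tables by zero. A \emph{layer} is a block together with a bit position in
$[1..\lambda]$. Let $C$ be the number of layers. The blocks are vertex-disjoint, so
$C\le\lambda k/q^2$. By (S1) and (S3) we have $s\ge q^2/2$, so the precomputation of
Lemma~\ref{lem:block} takes time $2^{O(s)}$.

\emph{The polynomial.}
For each layer $c$ and each point $p=(a,b)$, introduce a bit $y_{c,p}$, held by the
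vertex $p$ of the block. This vertex takes $y_{c,p}+\Tr b$ as the corresponding bit
of its block edge. The two ends of an edge read the same bit exactly if their bits
$y_{c,p}$ differ. So $\omega_0[y_c]$ is $1$ if all edges are read consistently in
layer $c$, and $0$ otherwise. Define
\[
  Z(z)=\sum_y\ \prod_{v\in V}f_v(y)\ \prod_c\omega(z)[y_c],
\]
where $y$ ranges over the bits of all layers and the values of all edges outside the
blocks. Then $Z(0)$ is the value of the network.

Let $\mu^*=Cq^2/2$. By Lemma~\ref{lem:block}, $Z$ has degree at most $(q-1)\mu^*$. It
is thus determined by its residues modulo the $q-1$ pairwise coprime polynomials
$(z-\gamma)^{\mu^*+1}$, $\gamma\ne0$, and Chinese remaindering recovers it in
polynomial time. It remains to compute the coefficients of
$\varepsilon^0,\dots,\varepsilon^{\mu^*}$ in $Z(\gamma+\varepsilon)$ for each $\gamma$.

Write $\omega(\gamma+\varepsilon)=\sum_\mu\omega_{\gamma,\mu}\,\varepsilon^\mu$. The
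coefficient of $\varepsilon^\mu$ in $Z(\gamma+\varepsilon)$ is the sum of the values
\[
  Z_{\gamma,\vec\mu}=\sum_y\ \prod_{v\in V}f_v(y)\ \prod_c\omega_{\gamma,\mu_c}[y_c]
\]
over all tuples $\vec\mu=(\mu_c)_c$ of nonnegative integers with sum $\mu$. The number
of tuples with sum at most $\mu^*$ is
\begin{equation}\label{eq:tuples}
  \binom{C+\mu^*}{C}\le\bigl(e\,(1+q^2/2)\bigr)^C=2^{O(\lambda k\log q/q^2)} .
\end{equation}

\emph{One term.}
Fix $\gamma$ and such a tuple $\vec\mu$. By Lemma~\ref{lem:block},
\[
  \omega_{\gamma,\mu_c}[y_c]=\sum_{j_c\in I_c}
  \alpha^0_{c,j_c}[y_c^0]\ \alpha^1_{c,j_c}[y_c^1],
  \qquad 1\le|I_c|\le R(\mu_c),
\]
where $y_c^0$ and $y_c^1$ are the bits on the two $\gamma$-sides. We form a Ring CSP
over $\K$. It has a variable $j_c\in I_c$ for each layer, and a constraint $g_P$ for
each part $P$ of $\Pi_\gamma$:
\[
  g_P(j)=\sum_{y_P}\ \prod_{v\in P}f_v(y_P)
  \prod_{(c,i):\ \text{side $i$ of $c$ lies in }P}\alpha^i_{c,j_c}[y_c^i].
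\]
Here $y_P$ consists of the layer bits held by vertices of $P$, and of the values of
the edges inside $P$ that belong to no block. By (S2), the tuples $y_P$ partition
$y$, and $f_v$ depends only on $y_P$ for $v\in P$. By (S3), each factor
$\alpha^i_{c,j_c}[y^i_c]$ occurs in exactly one constraint and depends only on the
tuple $y_P$ of that constraint. By distributivity, the partition function is
$Z_{\gamma,\vec\mu}$.

\emph{Widths.}
Every variable lies in at most two scopes. Using $\sum_c\mu_c\le Cq^2/2$, the total
width is at most
\[
  2\sum_c\log R(\mu_c)\le2\log e\cdot\sum_c\bigl(q^{3/2}+2\mu_c/\sqrt q\bigr)
  \le6\,Cq^{3/2}\le\frac{6\lambda k}{\sqrt q}=:L .
\]
A part contains at most $2s/q^2$ sides of blocks. Each of them contributes $\lambda$
variables with domain size at most $2^{q^2}$. So each constraint has width at most
$B:=2\lambda s$.

\emph{Running time.}
The tuple $y_P$ has $O(\lambda s)$ bits, so all constraints can be tabulated in time
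$2^{O(\lambda s)}\poly(k)$. As $L/B=3k/(s\sqrt q)$, Theorem~\ref{thm:ring} computes
$Z_{\gamma,\vec\mu}$ with a further
\[
  2^{O\left(\lambda k\big/\sqrt{q\log(2+k/(s\sqrt q))}\right)}
\]
operations. Multiplying by~\eqref{eq:tuples} and by the $q-1$ choices of $\gamma$
gives $2^{O(\lambda D)}\poly(k)=N^{O(D)}\poly(k)$.
\end{proof}

\section{Proofs for Section~\ref{sec:graphs}}\label{app:graphs}

\subsection{Expansion}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
For $\xi\in X$, let
$\hat F(\xi)=\mathbb{E}_x\,F(x)(-1)^{\sum_i\langle\xi_i,x_i\rangle}$. We normalize the
inner product so that $\|F\|^2=\sum_\xi\hat F(\xi)^2$. As $F$ has mean zero,
$\hat F(0)=0$. Invariance under translations of $x_0$ gives $\hat F(\xi)=0$ whenever
$\xi_0\ne0$. Let $K_0=\GL_2(\F_2)^{2q}$ act on the cells $1,\dots,2q$ of $\xi$. Since
$\GL_2(\F_2)$ is closed under transposition, $\hat F$ is constant on the orbits of
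$K_0$.

For $\xi\ne0$, let $\pos(\xi)$ be the index of the first nonzero cell. It is also
constant on the orbits of $K_0$. Set $w(\xi)=2^{(\pos(\sigma\xi)-\pos(\xi))/2}$. As
$\sigma$ is an involution, $w(\sigma\xi)=1/w(\xi)$. Therefore
\[
  \langle F,F\circ\sigma\rangle=\sum_{\xi\ne0}\hat F(\xi)\hat F(\sigma\xi)
  \le\sum_{\xi\ne0}\frac{w(\xi)\hat F(\xi)^2+w(\sigma\xi)\hat F(\sigma\xi)^2}{2}
  =\sum_{\xi\ne0}w(\xi)\hat F(\xi)^2 .
\]
It suffices to show that $w$ has average at most $2\sqrt2/3$ on every orbit of $K_0$
with $\pos=j\ge1$.

Take an element of the orbit, and let $(u,v)\ne(0,0)$ be its cell $j$. After applying
a uniformly random element of $K_0$, the row $\xi_{2j-1}$ is a uniformly random entry
of the list $u,v,u+v$. At most one entry is zero. So with probability at least $2/3$
this row is nonzero. In that case $\sigma$ moves it to cell $j-1$, and
$w(\xi)\le1/\sqrt2$. Otherwise the row $\xi_{2j}$ is nonzero. Then $\sigma$ moves it
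to cell $j+1$, or fixes it if $j=2q$, and $w(\xi)\le\sqrt2$. The average is at most
$\frac23\cdot\frac1{\sqrt2}+\frac13\cdot\sqrt2=\frac{2\sqrt2}{3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Every cloud has an even number of vertices, at least $q^2$. So for large $k$ the
graphs of~\cite{Alon21} are available, and $H_k$ can be built in polynomial time. It
is $4$-regular, and it has no loops because $\beta\ne0$.

Let $f:V\to\mathbb{R}$ have sum zero. Write $\|f\|^2=\sum_vf(v)^2$ and
$\mathcal{E}=\sum_{\{u,v\}\in E}(f(u)-f(v))^2$. Decompose $f=F+h$, where $F$ is the
average of $f$ over each cloud. Let $\pi$ be the involution of $V$ given by the
matching. The cloud edges contribute at least $(3-2.9)\|h\|^2$ to $\mathcal{E}$, and
the matching contributes $\frac12\|f-f\circ\pi\|^2$. Hence
\[
  \|h\|\le\sqrt{10\,\mathcal{E}}\qquad\text{and}\qquad
  \|f-f\circ\pi\|\le\sqrt{2\,\mathcal{E}} .
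\]
The function $F$ depends only on $x\in X$, is invariant under $K$, and has mean zero.
By Lemma~\ref{lem:gap},
$\|F-F\circ\pi\|^2\ge2\bigl(1-\frac{2\sqrt2}{3}\bigr)\|F\|^2\ge\|F\|^2/9$. Thus
\[
  \|F\|\le3\bigl(\|f-f\circ\pi\|+2\|h\|\bigr)\le24\sqrt{\mathcal{E}},
  \qquad\text{so}\qquad
  \|f\|^2=\|F\|^2+\|h\|^2\le600\,\mathcal{E}.
\]
For $f=1_U-|U|/|V|$ with $|U|\le|V|/2$, we have $\|f\|^2\ge|U|/2$, and $\mathcal{E}$ is
the number of edges leaving $U$. This proves the bound on the expansion. Since the
degree is bounded, every balanced vertex separator has size $\Omega(k)$, and so the
treewidth is $\Theta(k)$.
\end{proof}

\subsection{The Splitting}

\begin{proof}[Proof of Lemma~\ref{lem:splitting}]
Enumerate the nonzero elements of $\F_q$ as $\gamma_1,\dots,\gamma_{q-1}$. Set
$c_j=1/\gamma_j$ for $j<q$, and $c_j=0$ for $q\le j\le2q$. For $p=(a,b)\in\F_q^2$,
define
\[
  \sigma^p=\prod_{j=1}^{2q}\sigma_j^{\Tr(c_ja+b)} .
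\]
The swaps are commuting involutions and the trace is additive, so
$\sigma^{p+p'}=\sigma^p\sigma^{p'}$. Moreover, $\sigma^{(0,\beta)}=\sigma$.

For $x\in X$ and $i\in[1..r]$, the block $(x,i)$ has the vertex $(\sigma^px,p,i)$ at
the point $p$. These blocks partition $V$. The matching joins $(\sigma^px,p,i)$ to
$(\sigma^{p+(0,\beta)}x,\,p+(0,\beta),\,i)$. So its edges are exactly the edges that
the definition of a block asks for, and the edges outside the blocks are the cloud
edges.

For $j<q$, let $\Pi_{\gamma_j}$ partition the vertices $(x,p,i)$ according to the
subspace $W_j(x)$. The rows $x_{2j-1},\dots,x_{4q}$ are those of the cells
$j,\dots,2q$. So $W_j$ is invariant under $K$, which gives (S2).

A swap $\sigma_{j'}$ with $j'>j$ permutes these rows, and a swap with $j'<j$ does not
touch them. Hence, for fixed $x$, the subspace $W_j(\sigma^px)$ depends only on the
exponent of $\sigma_j$ in $\sigma^p$. This exponent is $\Tr(a/\gamma_j+b)$, the
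$\gamma_j$-side of $p$. This gives (S3).

Finally, $W_j(x)$ is spanned by $\rho=4q-2j+2$ rows, where $2q\le\rho\le4q$. In a part,
all these rows lie in one fixed subspace of $\F_2^{5q}$ of dimension at most $\rho$.
The fraction of matrices with this property is at most
$2^{-\rho(5q-\rho)}\le2^{-2q^2}$. This gives (S1). All objects are clearly computable
in time $\poly(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We apply Theorem~\ref{thm:split} to the splitting of Lemma~\ref{lem:splitting}. We
have $\log(2+|V|/(s\sqrt q))=\Omega(q^2)$, so
\[
  D=O\Bigl(\frac{k}{q^{3/2}}+\frac{k\log q}{q^2}+\frac{k}{2^{2q^2}}\Bigr)
  =O\Bigl(\frac{k}{q^{3/2}}\Bigr).
\]
The choice of $q$ gives $k<k_{2q}$, hence $\log k=O(q^2)$ and $D=O(k/\log^{3/4}k)$.
Since $N\ge2$, the factor $\poly(k)$ is absorbed. With $\K=\F_q$, the value of a
constraint network is its number of solutions modulo two.

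To decide existence, let $\K\supseteq\F_q$ be a field with $2|E|\le|\K|\le\poly(k)$.
For each edge $e$ and each value $d\in[1..N]$, take a weight $t_{e,d}$. Multiply the
table of one end of $e$ by $t_{e,y_e}$. The value of the resulting network is
\[
  \sum_{y\text{ a solution}}\ \prod_{e\in E}t_{e,y_e}.
\]
Different solutions give different monomials. So this polynomial, of degree $|E|$, is
nonzero exactly if there is a solution. We choose the weights uniformly from $\K$
and accept if the value is nonzero. By the Schwartz--Zippel lemma, a network with a
solution is accepted with probability at least $1/2$. A network without a solution
is never accepted.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{thm:bcs}]
Clearly $\sdim\le\cs$. In any contraction process, consider the first node that
represents more than $|V|/4$ threads. It represents at most $|V|/2$ of them. By
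Theorem~\ref{thm:main}(i), its outdegree is at least $|V|/4800$. So
$\sdim=\Theta(\cs)$.

In $G_k$, every node has equal indegree and outdegree. Thus a word with scheduling
graph $G_k$ starts and ends in the same thread $v_0$. We try all choices of $v_0$,
and build a constraint network on $H_k$ for each.

Every arc of $G_k$ carries a label $(\tau,g)\in[1..\cs]\times Q$. An edge of $H_k$
holds the labels of its two arcs, so $N=(m\cdot\cs)^2$. At $v_0$ we add a virtual
incoming arc with the fixed label $(0,g_0)$, and a virtual outgoing arc with the
fixed label $(\cs+1,g_f)$. A vertex $v$ with $n$ incoming arcs accepts a labeling if
both of the following conditions hold.
\begin{itemize}
\item Its incoming arcs can be ordered so that their labels are
$(\tau_1,g_1),\dots,(\tau_n,g_n)$ with $\tau_1<\dots<\tau_n$, and its outgoing arcs so
that their labels are $(\tau_1+1,g'_1),\dots,(\tau_n+1,g'_n)$.
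\item The thread $A_v$ accepts a word $w_1\cdots w_n$ in which each $w_i$ is nonempty
and lies in $L(M(g_i,g'_i))$.
\end{itemize}
As $n\le5$, the tables have polynomial size. The second condition asks whether
$L(A_v)$ meets a regular language given by an automaton of polynomial size. So the
tables can be computed in polynomial time, also for pushdown threads.

Let $u\in L(S)$ have scheduling graph $G_k$ and start in $v_0$. Fix an accepting run
of $M$ on $u$, and match the context switches bijectively with the corresponding
arcs. Label the arc of the $\tau$-th switch with $\tau$ and the memory state at that
moment. This is a solution of the network.

Conversely, take a solution. Call the $i$-th outgoing arc of a vertex the
\emph{successor} of its $i$-th incoming arc. Start at the virtual incoming arc and
follow successors. The stamp grows by one in each step, and the walk can only end at
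the virtual outgoing arc, whose stamp is $\cs+1$. So the walk passes through $\cs$
real arcs with distinct stamps, and these are all the arcs of $G_k$. Concatenate the
words $w_i$ in the order in which the walk meets them. The memory states on the arcs
yield a run of $M$ from $g_0$ to $g_f$. The words of each thread appear in the order
of their stamps, so the thread accepts their concatenation. All words are nonempty,
and consecutive ones belong to different threads. Hence we obtain a word in $L(S)$
with scheduling graph $G_k$.

The running time follows from Theorem~\ref{thm:main}(ii) and $\cs=\Theta(k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sgi}]
Color every vertex of the host graph with a uniformly random vertex of $H_k$. A fixed
copy of the pattern receives its own vertex names as colors with probability
$|V|^{-|V|}$. Finding a copy that respects the colors is a binary constraint problem
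on $H_k$. Injectivity is automatic, because the color classes are disjoint. As in
Section~\ref{sec:prelim}, this is a constraint network with $N=n^2$. We apply
Theorem~\ref{thm:main}(ii) to $O(|V|^{|V|})=2^{O(k\log k)}$ independent colorings.
\end{proof}

\end{document}
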